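\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Dynamic Matching Under Patience Imbalance:\\ A Sample-Path Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the matching platform of Chen, Chen, Hu, and Zhou (2026), where supply can wait at a cost, demand cannot wait, and each side has a high and a low type. Their main theorem says that long-run average welfare is maximized by a threshold policy that reserves high-type supply for high-type demand. Their proof uses value iteration on a multichain Markov decision process. We give a short proof with no dynamic programming. The supply queue never shrinks, so any policy of finite average cost settles on a queue length $k$. Given $k$, welfare depends only on the number of matches between two high types, and a pair of monotone inequalities shows that the threshold-$k$ policy maximizes this number on every arrival sequence. The proof covers every initial state and also yields the optimal threshold and welfare. It further shows that the policy is optimal almost surely, even against policies that know the future, and that supermodularity is the only condition needed on the payoffs.
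\end{abstract}

\section{Introduction}

On many matching platforms, only one side is willing to wait. A driver stays online between trips, while a rider who is not served soon goes elsewhere. A patient stays on a transplant list, while a donated organ must be used within hours. If agents also differ in quality, the platform has to decide whether a high-quality agent on the patient side should take a low-quality partner now or be kept, at a cost, for a better one.

\citet{chen2026} answer this question in a model with one arrival per period on each side, two types (H and L), and supermodular payoffs. Their Theorem 1 states that a threshold policy is optimal. H-type demand is always served, by H-type supply if possible. L-type demand is served by L-type supply if possible, and receives H-type supply only when the stock of it exceeds a threshold. Their proof first bounds the queue to obtain a finite multichain Markov decision process. It then carries four inequalities on a two-dimensional value function through value iteration, case by case, and passes to the limit with the theory in \citet[Chapter 9]{puterman1994}. The threshold is found afterwards by a separate steady-state calculation. We know of no other proof. In this paper we prove the theorem by comparing policies on the same arrival sequence. Our contributions are as follows.

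First, we reduce the problem to the choice of one integer. Each period adds one supply agent and removes at most one, so the queue length never decreases. It either diverges, which drives average welfare to $-\infty$, or stops at some value $k$. In the second case all but boundedly many agents are matched, and the only part of the average payoff that the platform controls is the rate of (H, H) matches.

Second, we show that the threshold-$k$ policy forms the most (H, H) matches among all policies that keep at most $k$ agents waiting. Every such policy satisfies two monotone inequalities, and the threshold policy satisfies them with equality. This step replaces the value-function induction. What remains is to choose the best $k$, using a birth--death calculation that \citet{chen2026} also need for their threshold formula. Apart from elementary measure theory, the only outside result used is the strong law of large numbers, for independent variables and for finite Markov chains.

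Finally, the argument proves more than the original statement. Optimality holds almost surely as well as in expectation, and competing policies may see all future arrivals. The assumption of homogeneous preferences is not needed. For a platform that starts empty, a threshold policy remains optimal under any stationary ergodic arrival process. We treat only the centralized problem and make no claim about the decentralized game that \citet{chen2026} also study.

Throughout, an $(i,j)$ match pairs type-$i$ supply with type-$j$ demand, $x^+=\max\{x,0\}$, and monotonicity is meant in the weak sense. Complete proofs are in the Appendix.

\section{Literature Review}

The paper draws on two streams of work.

\subsubsection*{Threshold policies in dynamic matching.}
The model, the optimality of the threshold policy, and the closed forms for the threshold and for welfare are due to \citet{chen2026}, as is the stationary distribution behind Lemma \ref{lem:rate}. They build on \citet{baccara2020}, where both sides can wait and the optimal mechanism stores mismatched pairs up to a threshold. \citet{loertscher2022} obtain threshold policies in a related trading model with discounting, and \citet{hu2022} give conditions for priority and greedy matching over a finite horizon. The idea that only the interaction term of a payoff affects how a fixed population should be paired goes back at least to \citet{becker1973}. Our contribution to this stream is a new proof and the extensions that come with it.

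\subsubsection*{Sample-path analysis of finite buffers.}
It is well known that a finite buffer loses the least traffic when its server never idles and arrivals are rejected only on overflow. In network calculus, results of this kind are proved by exhibiting the greedy system as the maximal solution of min-plus inequalities \citep{leboudec2001,chang2002}. The buffer content is a discrete version of the two-sided regulator of \citet{harrison1985}. Lemma \ref{lem:dom} is an instance of this principle, with H-type supply as the traffic, H-type demand as service opportunities, and (H, L) matches as losses. We borrow the idea and prove the case we need. The new step is Lemma \ref{lem:acc}, which turns the matching problem into a finite-buffer problem although the model imposes no capacity.

\section{Model}

We use the centralized model of \citet{chen2026}. Each period $t=1,2,\dots$ brings one supply agent and one demand agent. Let $S_t=1$ if the supply agent is H-type and $S_t=0$ if he is L-type, and define $D_t$ in the same way for the demand agent. These variables are all independent, with $\mathbf P(S_t=1)=p$ and $\mathbf P(D_t=1)=q$, where $p,q\in[0,1]$.

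After the arrivals, the platform may match the demand agent with any one supply agent present. An $(i,j)$ match pays $r_{ij}$, and both agents leave. An unmatched demand agent is lost. Unmatched supply agents stay, and each costs $h>0$ per period.

\begin{assumption}[Supermodularity]\label{as:sm}
$r:=r_{HH}+r_{LL}-r_{HL}-r_{LH}\ge 0$.
\end{assumption}

\citet{chen2026} also require $r_{HL}$ and $r_{LH}$ to lie between $r_{LL}$ and $r_{HH}$. We do not.

Let $N_t$ be the number of supply agents waiting at the end of period $t$, and let $X_t$ be the number of these who are H-type. Let $M_t$ be the number of (H, H) matches in periods $1,\dots,t$, with $M_0=0$. The initial stock $0\le X_0\le N_0$ is arbitrary. The first pair $(S_1,D_1)$ may also be given any fixed value, so every state of the decision process is allowed as the initial state.

A \emph{policy} $\pi$ is any random sequence of feasible decisions. It may be randomized and may depend on past or future arrivals. Welfare in period $t$, denoted $R_t$, is the matching payoff of that period minus $hN_t$. We write
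\[
\bar R_T(\pi)=\frac1T\sum_{t=1}^T R_t,\qquad W(\pi)=\limsup_{T\to\infty}\mathbf E\,\bar R_T(\pi).
\]
The platform maximizes $W(\pi)$. For the policy we show to be optimal, the upper limit is a limit.

\section{Centralized Matching}

\begin{definition}[Threshold Policy]\label{def:pi}
For $k\in\mathbb Z_+$, the policy $\pi_k$ acts as follows.
\begin{enumerate}
\item (Greedy Matching) H-type demand receives H-type supply if any is present, and L-type supply otherwise.
\item (Threshold Matching) L-type demand receives L-type supply if any is present. Otherwise, she receives H-type supply if more than $k$ H-type supply agents are present, and is left unmatched if not.
\end{enumerate}
\end{definition}

The agents present include the new arrival, so $\pi_k$ is always feasible. A superscript $k$ marks quantities generated by $\pi_k$.

\subsection{Optimal Dynamic Matching Policy}

Every payoff is an additive term plus a premium for an (H, H) match:
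\begin{equation}\label{eq:split}
r_{ij}=r_{LL}+(r_{HL}-r_{LL})\mathbf 1_{\{i=H\}}+(r_{LH}-r_{LL})\mathbf 1_{\{j=H\}}+r\,\mathbf 1_{\{i=j=H\}}.
\end{equation}
If almost everyone is matched, the additive term averages to
\[
c:=r_{LL}+p(r_{HL}-r_{LL})+q(r_{LH}-r_{LL})
\]
regardless of who is paired with whom. This gives our first lemma.

\begin{lemma}[Welfare Accounting]\label{lem:acc}
Fix an arrival sequence with $\frac1T\sum_{t\le T}S_t\to p$ and $\frac1T\sum_{t\le T}D_t\to q$, and any feasible decisions. Then $N_t$ increases to a limit $N_\infty\in\mathbb Z_+\cup\{\infty\}$. If $N_\infty=\infty$, then $\bar R_T\to-\infty$. Otherwise,
\[
\bar R_T=c+r\,\frac{M_T}{T}-hN_\infty+o(1).
\]
\end{lemma}

In effect, the platform rents a buffer of size $N_\infty$ at price $h$ per slot and earns $r$ per (H, H) match. The next lemma says how a buffer of given size is best used.

\begin{lemma}[Sample-Path Dominance]\label{lem:dom}
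Fix $k\ge N_0$ and any arrival sequence. The policy $\pi_k$ keeps $N_t\le k$ for all $t$. Any feasible decisions that also keep $N_t\le k$ for all $t$ satisfy $M_T\le M_T^k$ for all $T$.
\end{lemma}

It remains to find the rate at which $\pi_k$ forms (H, H) matches. For $p,q\in(0,1)$, put
\[
\delta=\frac{q(1-p)}{p(1-q)},\qquad s_k=1+\delta+\dots+\delta^k,\qquad m_k=p-\frac{p(1-q)}{s_k}.
\]
If $p$ or $q$ is $0$ or $1$, put $m_k=pq$ for all $k$.

\begin{lemma}[Matching Rate]\label{lem:rate}
For each $k\ge N_0$, $M_T^k/T\to m_k$ almost surely. The sequence $(m_k)_{k\ge0}$ is concave.
\end{lemma}

The value of a buffer of size $k$ is therefore
\[
w(k):=c+r\,m_k-hk .
\]
This function is concave and tends to $-\infty$. Let $k^{ce}$ be its largest maximizer on $\mathbb Z_+$, which does not depend on the initial state. By concavity, $k^*:=\max\{k^{ce},N_0\}$ maximizes $w$ over $k\ge N_0$.

\begin{theorem}[Optimality of the Threshold Policy]\label{thm:main}
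From every initial state, $\pi_{k^{ce}}$ maximizes $W$ over all policies, and $W(\pi_{k^{ce}})=w(k^*)$. Moreover, for every policy $\pi$,
\[
\limsup_{T\to\infty}\bar R_T(\pi)\ \le\ w(k^*)\ =\ \lim_{T\to\infty}\bar R_T(\pi_{k^{ce}})\qquad\text{almost surely.}
\]
\end{theorem}

The first sentence, with Definition \ref{def:pi}, is Theorem 1 of \citet{chen2026}. It also contains their Lemma 1, since $\pi_{k^{ce}}$ always forms a match when more than $k^{ce}$ supply agents are present. The proof combines the three lemmas: on a path where the queue stops at $k$, average welfare is at most $w(k)$, and the threshold policy attains the best such bound. Because the decisions are fixed before the comparison is made, it does not matter how they were chosen, and knowledge of future arrivals has no long-run value.

Like the original, Theorem \ref{thm:main} concerns the long-run average. The same rule need not be optimal near the end of a finite horizon: in the last period, L-type demand should receive H-type supply rather than L-type supply if $r_{HL}>r_{LL}$.

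\subsection{Optimal Threshold and Social Welfare}

Maximizing $w$ recovers Propositions 1 and 2 of \citet{chen2026}.

\begin{proposition}[Closed Forms]\label{prop:closed}
If $p$ or $q$ is $0$ or $1$, then $k^{ce}=0$. Otherwise, let $B=h(1+\delta)+p(1-q)r(1-\delta)^2$ and $z_\pm=\bigl(B\pm\sqrt{B^2-4h^2\delta}\bigr)/(2h\delta)$. Then
\[
k^{ce}=\begin{cases}
\lfloor \ln z_-/\ln\delta\rfloor & \text{if } p>q,\\[1mm]
\bigl\lfloor \bigl(-h+\sqrt{h^2+4hp(1-q)r}\bigr)/(2h)\bigr\rfloor & \text{if } p=q,\\[1mm]
\lfloor \ln z_+/\ln\delta\rfloor & \text{if } p<q,
\end{cases}
\]
and the optimal welfare is
\begin{equation}\label{eq:welfare}
w(k^*)=q\,r_{HH}+(1-q)r_{LL}+(p-q)(r_{HH}-r_{LH})-\frac{p(1-q)r}{s_{k^*}}-hk^* .
\end{equation}
The threshold is increasing in $r$ and decreasing in $h$, and the optimal welfare is decreasing in $h$.
\end{proposition}

For an empty start, $k^*=k^{ce}$, and \eqref{eq:welfare} agrees with the formula derived in Appendix C of \citet{chen2026}. The statement of their Proposition 2 has $r_{HH}-r_{LL}$ in place of $r_{HH}-r_{LH}$, which appears to be a misprint.

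\section{Impact of Correlated Arrivals}

Lemmas \ref{lem:acc} and \ref{lem:dom} are deterministic. Independence enters only through the existence and the values of long-run rates, so it can be dropped if no closed form is required.

\begin{proposition}[Stationary Ergodic Arrivals]\label{prop:erg}
Suppose that $(S_t,D_t)_{t\ge1}$ is stationary and ergodic and that $N_0=0$. Then some threshold policy $\pi_k$ maximizes $W$ over all policies. Moreover, for every policy $\pi$, $\limsup_T\bar R_T(\pi)\le W(\pi_k)=\lim_T\bar R_T(\pi_k)$ almost surely.
\end{proposition}

Thus, even when recent arrivals help to predict future ones, the platform gains nothing in the long run by adjusting its threshold to them. A larger buffer, once acquired, is paid for forever.

\section{Conclusion}

The threshold theorem for one-sided backlog follows from two facts: the supply queue cannot shrink, and a finite buffer is best operated greedily. Since the proof needs only $r\ge0$, it also covers the horizontal payoffs $r_{HH}\ge r_{LL}\ge\max\{r_{HL},r_{LH}\}$ mentioned at the end of \citet{chen2026}. It does rely on there being one arrival per period on each side and no abandonment by supply. Without these features the queue length is no longer monotone, and a different argument is needed.

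\begin{thebibliography}{99}

\bibitem[Baccara et al.(2020)]{baccara2020}
Baccara M, Lee S, Yariv L (2020) Optimal dynamic matching. \emph{Theoretical Economics} 15(3):1221--1278.

\bibitem[Becker(1973)]{becker1973}
Becker GS (1973) A theory of marriage: Part I. \emph{Journal of Political Economy} 81(4):813--846.

\bibitem[Chang et al.(2002)]{chang2002}
Chang CS, Cruz RL, Le Boudec JY, Thiran P (2002) A min,+ system theory for constrained traffic regulation and dynamic service guarantees. \emph{IEEE/ACM Transactions on Networking} 10(6):805--817.

\bibitem[Chen et al.(2026)]{chen2026}
Chen Z, Chen D, Hu M, Zhou Y (2026) Dynamic matching under patience imbalance. Preprint, arXiv:2602.03995.

\bibitem[Harrison(1985)]{harrison1985}
Harrison JM (1985) \emph{Brownian Motion and Stochastic Flow Systems} (Wiley, New York).

\bibitem[Hu and Zhou(2022)]{hu2022}
Hu M, Zhou Y (2022) Dynamic type matching. \emph{Manufacturing \& Service Operations Management} 24(1):125--142.

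\bibitem[Kingman(1968)]{kingman1968}
Kingman JFC (1968) The ergodic theory of subadditive stochastic processes. \emph{Journal of the Royal Statistical Society, Series B} 30(3):499--510.

\bibitem[Le Boudec and Thiran(2001)]{leboudec2001}
Le Boudec JY, Thiran P (2001) \emph{Network Calculus: A Theory of Deterministic Queuing Systems for the Internet} (Springer, Berlin).

\bibitem[Loertscher et al.(2022)]{loertscher2022}
Loertscher S, Muir EV, Taylor PG (2022) Optimal market thickness. \emph{Journal of Economic Theory} 200:105383.

\bibitem[Norris(1997)]{norris1997}
Norris JR (1997) \emph{Markov Chains} (Cambridge University Press, Cambridge).

\bibitem[Puterman(1994)]{puterman1994}
Puterman ML (1994) \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming} (Wiley, New York).

\end{thebibliography}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

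Parts A--D form the entire proof of Theorem \ref{thm:main}.

\subsection*{A. Proof of Lemma \ref{lem:acc}}

The increment $N_t-N_{t-1}$ is $0$ if a match is formed in period $t$ and $1$ otherwise. Hence $N_t$ increases to a limit $N_\infty$, and the average waiting cost tends to $hN_\infty$. Matching payoffs are bounded, so $\bar R_T\to-\infty$ if $N_\infty=\infty$.

Suppose $N_\infty<\infty$. After period $T$, exactly $N_T$ supply agents and $N_T-N_0$ demand agents have not been matched, and both numbers are at most $N_\infty$. So there have been $T+O(1)$ matches, of which $\sum_{t\le T}S_t+O(1)$ involve H-type supply and $\sum_{t\le T}D_t+O(1)$ involve H-type demand. Summing \eqref{eq:split} over these matches gives a total payoff of $cT+rM_T+o(T)$. \hfill$\Box$

\subsection*{B. Proof of Lemma \ref{lem:dom}}

The policy $\pi_k$ forms no match only when the supply agents present are all H-type and number at most $k$. The queue grows only in such periods, so $N^k_t\le k$ for all $t$.

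Let $Y_t=M_t+X_t$, the number of H-type supply agents so far who have not been given to L-type demand. Any decisions that keep $N_t\le k$ satisfy
\begin{align}
M_t&\le\min\{M_{t-1}+D_t,\ Y_{t-1}+S_t\},\label{eq:M}\\
Y_t&\le\min\{Y_{t-1}+S_t,\ M_t+k\}.\label{eq:Y}
\end{align}
Indeed, \eqref{eq:M} is the inequality $M_t-M_{t-1}\le\min\{D_t,X_{t-1}+S_t\}$, which says that an (H, H) match needs an H-type agent on each side. Inequality \eqref{eq:Y} holds because $Y$ grows only through H-type arrivals and $X_t\le k$.

Under $\pi_k$, both are equalities. For \eqref{eq:M}, this is because $\pi_k$ forms an (H, H) match whenever it can. For \eqref{eq:Y}, if there is no (H, L) match in period $t$, then $Y_t=Y_{t-1}+S_t$. If there is one, then more than $k$ H-type supply agents were present, so $X_t=k$ and $Y_t=M_t+k$.

Both systems start from $(M_0,Y_0)=(0,X_0)$, and the right-hand sides are increasing in $M$ and $Y$. If $M_{t-1}\le M^k_{t-1}$ and $Y_{t-1}\le Y^k_{t-1}$, then \eqref{eq:M} gives $M_t\le M_t^k$, after which \eqref{eq:Y} gives $Y_t\le Y_t^k$. The lemma follows by induction. \hfill$\Box$

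\subsection*{C. Proof of Lemma \ref{lem:rate}}

If $p$ or $q$ is $0$ or $1$, then $pq=\min\{p,q\}$. The claim follows from the strong law of large numbers and the bounds
\[
\sum_{t\le T}S_tD_t\ \le\ M_T^k\ \le\ \min\Bigl\{X_0+\sum_{t\le T}S_t,\ \sum_{t\le T}D_t\Bigr\}.
\]

Now let $p,q\in(0,1)$. The equalities in \eqref{eq:M} and \eqref{eq:Y} give
\[
X^k_t=\min\{k,\ (X^k_{t-1}+S_t-D_t)^+\}.
\]
This is a birth--death chain on $\{0,\dots,k\}$ with up probability $p(1-q)$ and down probability $q(1-p)$. By detailed balance, its stationary probability at $i$ is $\delta^{k-i}/s_k$. An (H, L) match occurs in period $t$ exactly when $(X^k_{t-1},S_t,D_t)=(k,1,0)$. These triples form a finite irreducible Markov chain. In such a chain, from any initial state, the frequency of visits to a state converges almost surely to its stationary probability \citep[Theorem 1.10.2]{norris1997}. So (H, L) matches occur at rate $p(1-q)/s_k$. H-type supply arrives at rate $p$, and all of it goes to (H, L) or (H, H) matches, except for at most $k$ waiting agents. Hence $M^k_T/T\to m_k$.

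Finally, for $k\ge1$,
\begin{equation}\label{eq:inc}
m_k-m_{k-1}=\frac{p(1-q)\,\delta^k}{s_{k-1}s_k}=\frac{p(1-q)}{g_k},\qquad
g_k:=\Bigl(\sum_{i=0}^{k-1}\delta^{i}\Bigr)\Bigl(\sum_{i=0}^{k}\delta^{-i}\Bigr).
\end{equation}
Since $g_k$ is increasing in $k$, the sequence $(m_k)$ is concave. \hfill$\Box$

\subsection*{D. Proof of Theorem \ref{thm:main}}

With probability one, the arrival frequencies converge to $p$ and $q$, and the limit in Lemma \ref{lem:rate} holds for all $k\ge N_0$ simultaneously. Fix an arrival sequence with these properties.

Consider any feasible decisions. If $N_\infty=\infty$, then $\bar R_T\to-\infty$ by Lemma \ref{lem:acc}. Otherwise, put $k=N_\infty\ge N_0$. Then $N_t\le k$ for all $t$, so Lemmas \ref{lem:acc} and \ref{lem:dom} and $r\ge0$ give
\begin{equation}\label{eq:upper}
\limsup_{T\to\infty}\bar R_T\ \le\ c+r\lim_{T\to\infty}\frac{M^k_T}{T}-hk\ =\ w(k)\ \le\ w(k^*).
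\end{equation}
Under $\pi_{k^*}$ we have $N_\infty\le k^*$ by Lemma \ref{lem:dom}. Lemma \ref{lem:acc} then shows that $\bar R_T(\pi_{k^*})$ converges to $c+r\,m_{k^*}-hN_\infty\ge w(k^*)$. By \eqref{eq:upper}, the limit equals $w(k^*)$.

The policies $\pi_{k^{ce}}$ and $\pi_{k^*}$ make the same decisions. This needs checking only if $k^*=N_0>k^{ce}$. In that case at least $N_0+1$ supply agents are present in every period, so whenever none of them is L-type, both thresholds are exceeded. This proves the almost sure statement.

For any policy, $\bar R_T(\pi)\le\max\{0,\max_{i,j}r_{ij}\}$, so the reverse Fatou lemma gives $W(\pi)\le \mathbf E\limsup_T\bar R_T(\pi)\le w(k^*)$. Under $\pi_{k^{ce}}$ the queue never exceeds $k^*$, so bounded convergence gives $\mathbf E\,\bar R_T(\pi_{k^{ce}})\to w(k^*)$. \hfill$\Box$

\subsection*{E. Proof of Proposition \ref{prop:closed}}

If $p$ or $q$ is $0$ or $1$, then $m_k$ is constant and $k^{ce}=0$. Otherwise, set $g_0=0$. By \eqref{eq:inc}, $k^{ce}$ is the largest $k\ge 0$ with
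\begin{equation}\label{eq:crit}
h\,g_k\le p(1-q)r .
\end{equation}
In particular, $k^{ce}$ is increasing in $r$ and decreasing in $h$.

If $p=q$, then $g_k=k(k+1)$, which gives the stated formula. If $p\ne q$, then $g_k=(1-z)(1-\delta z)/\bigl(z(1-\delta)^2\bigr)$ with $z=\delta^k$, and \eqref{eq:crit} becomes $h\delta z^2-Bz+h\le0$. This inequality holds at $z=1$ and fails at $z=0$, so the roots satisfy $0<z_-\le1\le z_+$. If $p>q$, then $\delta<1$ and the condition is $\delta^k\ge z_-$. If $p<q$, then $\delta>1$ and the condition is $\delta^k\le z_+$. Taking logarithms gives the other two formulas.

Equation \eqref{eq:welfare} follows from the identity $c+rp=q\,r_{HH}+(1-q)r_{LL}+(p-q)(r_{HH}-r_{LH})$. The optimal welfare $\max_{k\ge N_0}w(k)$ is decreasing in $h$ because each $w(k)$ is. \hfill$\Box$

\subsection*{F. Proof of Proposition \ref{prop:erg}}

Let $\theta$ be the shift on arrival sequences. We use the following form of the theorem of \citet{kingman1968}: if $\theta$ is measure preserving and ergodic, $0\le f_T\le T$, and $f_{T+U}\ge f_T+f_U\circ\theta^T$ for all $T,U\ge1$, then $f_T/T$ converges almost surely to a constant. Applied to the partial sums of $S_t$ and $D_t$, it shows that the arrival frequencies converge to $p:=\mathbf E S_1$ and $q:=\mathbf E D_1$.

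Fix $k$. The pair $(M^k_t,Y^k_t)$ starts at $(0,0)$ and follows \eqref{eq:M}--\eqref{eq:Y} with equality. This recursion is monotone and commutes with adding the same constant to both coordinates. Since $(M_T^k,Y_T^k)\ge(M_T^k,M_T^k)$, it follows that $M^k_{T+U}\ge M^k_T+M^k_U\circ\theta^T$. Hence $M_T^k/T$ converges almost surely to a constant $m_k\in[0,1]$.

With these constants, $w(k)=c+r\,m_k-hk$ tends to $-\infty$ and so has a largest maximizer $k^{ce}$. As $N_0=0$, we have $k^*=k^{ce}$, and concavity is not needed. Part D now applies without change. \hfill$\Box$

\end{document}
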